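\documentclass{ws-ijmpa}
\usepackage[super,compress]{cite}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\trc}{{\rm tr}_c\,}
\def\eq#1{{Eq.~(\ref{#1})}}

\begin{document}

\title{THE MULTIPLICITY DISTRIBUTION OF GLUONS\\ PRODUCED ON A SATURATED NUCLEUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the event-by-event distribution of the gluons produced when a dilute projectile with Gaussian color charges hits a saturated nucleus. The gluons of the incoming wave function and those radiated after the collision become two independent copies of one random field. The multiplicity is therefore a shifted sum of negative binomial modes with $k=N_c^2-1$, and KNO scaling gives way to scaling in $(n/\bar n-1)\ln Q_s^2$. The derivation holds at finite $N_c$, includes soft gluons, assumes no factorization of Wilson line correlators, and comes with error bounds.
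\end{abstract}

\section{Introduction}

The number of particles produced in a high-energy hadronic collision varies widely from one event to the next. Two regularities have long guided the description of this spread: the distribution is close to a negative binomial (NBD), and it approximately obeys KNO scaling~\cite{KNO} in the variable $z=n/\bar n$. In the Color Glass Condensate (CGC) both are traced to fluctuations of the color charges that source the small-$x$ gluon fields~\cite{MV,GLM}. The same fluctuations enter the initial conditions of heavy ion collisions.

The resulting picture was summarized by Albacete, Dumitru and Marquet~\cite{ADM}. The factorial cumulants are taken to be
\be\label{nbd}
f_q=(q-1)!\,\frac{\bar n^{\,q}}{k^{q-1}}\,,\qquad k\sim(N_c^2-1)\,Q_s^2S_\perp\,.
\ee
For p+A collisions one expects $k$ to be set by the more dilute partner and KNO scaling to survive approximately~\cite{DN}. However, \eq{nbd} was derived without multiple scattering. On a dense nucleus the $q$-th moment involves up to $2q$ Wilson lines, and calculations of the full distribution have relied on an ansatz for their correlators.

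We show that no such ansatz is needed. At fixed target field the multiplicity is a quadratic form in the projectile charges, and its spectrum can be controlled by the dipole amplitude alone. This leads to three results:
\begin{itemize}
\item For {\em any} target ensemble, including one evolved with the JIMWLK equation, the fluctuations of the total multiplicity at fixed target field approach an explicit law as the target becomes black, \eq{res1}.
\item The same decomposition holds jointly for momentum-weighted yields, \eq{res2}.
\item For a McLerran-Venugopalan (MV) nucleus the remaining target average can be done. This gives the generating functional at all transverse momenta, \eq{res3}, and the joint law of multiplicity and transverse energy, \eq{et}.
\end{itemize}
Throughout, the projectile is dilute and its charges are classical and Gaussian. Within that framework we make no further approximation without bounding its error.

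\section{Color Glass Condensate}

\subsection{Gluon production by a dilute projectile}

Let $\rho$ be the color charge density of the projectile and $U(x)$ the adjoint Wilson line of the target, a real orthogonal matrix of dimension $d_A=N_c^2-1$. To first order in $\rho$ and to all orders in $U$, the amplitude to produce a gluon at transverse position $y$ is~\cite{KM,KW,DM}
\be\label{amp}
a_i(y)=\int d^2x\;W_i(y-x)\,[U(y)-U(x)]\,\rho(x)\,,\qquad
W_i(r)=\frac{m}{2\pi}K_1(m|r|)\frac{r_i}{|r|}\,.
\ee
The first term is a gluon of the incoming wave function that scatters. The second is radiation from the color rotated sources. The mass $m$ is the usual infrared regulator, and we set $m=1$ except in final formulas.

We take $\rho^a(x)=\mu(x)\,\xi^a(x)$, with $\xi$ a unit white noise independent of $U$. The profile $\mu^2$ is any nonzero, bounded and integrable function. We absorb into it the factor $4\alpha_s\Delta y$ for a rapidity window $\Delta y$, and write $n_p=\int d^2x\,\mu^2$. The yield with weight $w$ is
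\be
\nu[w]=\int\frac{d^2p}{(2\pi)^2}\,w(p)\,|\tilde a(p)|^2\,,\qquad \nu\equiv\nu[1]\,.
\ee
Weights are real and bounded unless stated otherwise, and may be taken even since $a$ is real. At leading order in classical fields the factorial moments of the gluon number $n$ are the moments of $\nu$~\cite{GLM}. Equivalently, $n$ is Poisson distributed with mean $\nu$ at fixed sources, and the $f_q$ are the cumulants of $\nu$. We assume that $\bar n=\langle\nu\rangle$ is finite.

In operator notation,
\be
a=A\xi\,,\qquad A=UB-BU\,,\qquad B=W\mu\,,\qquad C=B^\dagger B\,,\qquad P=BB^\dagger\,.
\ee
Here $P$ is the covariance of the Weizs\"acker-Williams field of the projectile, and $C(x,y)=\mu(x)G(x-y)\mu(y)$ with $\tilde G(p)=p^2/(p^2+m^2)^2$. Both are proportional to the identity in color, and they have the same nonzero spectrum. We denote the eigenvalues of the kernel $C(x,y)$ by $\lambda_1\ge\lambda_2\ge\dots$

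Below, $\Tr$ runs over position, polarization and color, and $\|Y\|_s=(\Tr|Y|^s)^{1/s}$. Constants $c$ depend only on $N_c$ and $\mu$. Since $|W(r)|\le c\,e^{-3|r|/4}/|r|$, the function $\phi=|W|*|W|$ obeys $\phi(r)\le c\,(1+|\ln|r||)\,e^{-|r|/2}$. The bound on $\mu$ and Plancherel's identity then give
\begin{align}
\int d^2x\,\big[C(x,x+r)^2+|P(x,x+r)|^2\big]&\le c\,\phi(r)^2\,,\label{b1}\\
\|B^\dagger wB\|_2^2&\le c\int d^2p\;\tilde G(p)^2\,w(p)^2\,.\label{b2}
\end{align}
In particular $\sum_j\lambda_j^2$ is finite.

For a symmetric operator $Y$ with square summable eigenvalues $y_j$, define
\be\label{wick}
F_\xi(Y)=\sum_jy_j\,(\xi_j^2-1)\,,
\ee
where $\xi_j$ are the components of $\xi$ along the eigenvectors. This variable is linear in $Y$, and equals $(\xi,Y\xi)-\Tr Y$ when the trace exists. Its variance is $2\|Y\|_2^2$, and its higher moments are bounded by constants times the corresponding powers of $\|Y\|_2$~\cite{Janson}. The fluctuation of the weighted gluon number in the {\em isolated} projectile is $F_\xi(B^\dagger wB)$. We write $X[w]$ and $X'[w]$ for two independent copies of this family of variables. For $w=1$ we drop the argument, and the variance of each copy is $\sigma^2=2d_A\sum_j\lambda_j^2$.

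\subsection{Theory status}

Earlier studies of multiplicity fluctuations differ mainly in their treatment of the target:
\begin{itemize}
\item in Ref.~\cite{GLM}, each gluon is produced at lowest order in both sources and momentum integrals are cut off at $Q_s$. This gives \eq{nbd}, which remains in use~\cite{SRV}.
\item in Ref.~\cite{DS}, the fluctuations of the gluon distribution of a single hadron are computed for Gaussian charges. The variable $X$ is of this type.
\item in Ref.~\cite{LMM}, the produced multiplicity is assumed to equal, event by event, the number of projectile gluons below $Q_s$. The latter is obtained from BFKL evolution.
\item in Refs.~\cite{AAKL,AAA}, Wick's theorem is applied to the Wilson lines, on the grounds that pairings dominate for a large overlap area. Production of up to four gluons is computed in this way.
\item in Ref.~\cite{KS}, the closest work to ours, Kovner and Skokov write the generating function as a determinant and use the same Wick ansatz. For a translation invariant projectile and momenta $p>p_{\rm min}\gg m$ they resum the Bose enhancement of the incoming gluons and add the first Hanbury Brown-Twiss (HBT) correction. They find a distribution close to a gamma distribution, with an extra logarithm in the mean. They note that the HBT terms become leading when $p_{\rm min}\sim m$, and leave that case aside.
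\end{itemize}
The total multiplicity lies precisely in this untreated regime. We shall recover the leading determinant of Ref.~\cite{KS} as one of two factors.

\section{p+A collisions}

\subsection{Transverse momentum integrated yields}
\label{sec:tot}

Consider an arbitrary target ensemble. Its adjoint dipole $S$-matrix, and the parameter that will measure its transparency, are
\be\label{eta}
S(x,y)=\frac{\langle\trc U^\dagger(x)U(y)\rangle}{d_A}\,,\qquad
\eta^2=\frac{\int_{x,y}|S|\,\big(C^2+|P|^2\big)}{\int_{x,y}C^2}\,.
\ee
Since $|S|\le1$, dominated convergence shows that $\eta\to0$ in the black disk limit, where $S(x,y)\to0$ at fixed $x\ne y$. If $|S|\le c\,(1+Q_s|x-y|)^{-3}$, then \eq{b1} gives $\eta\le c\ln Q_s/Q_s$ at large $Q_s$.

Let $\bar\nu_U[w]=\Tr A^\dagger wA$ be the mean yield at fixed target field. For $w=1$,
\be\label{mean}
\bar\nu_U=2\int_{x,y}\mu^2(x)\,|W(y-x)|^2\,\big[d_A-\trc U^\dagger(x)U(y)\big]\,.
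\ee
Our first result is that, {\em for every target ensemble, there are copies $X$ and $X'$, independent of each other and of $U$, such that}
\be\label{res1}
\nu=\bar\nu_U+X+X'+{\cal R}\,,\qquad \langle{\cal R}^2\rangle^{1/2}\le\sqrt6\,\eta\,\sigma\,.
\ee

To prove it we need only one target average. If $Y$ and $Z$ are symmetric and proportional to the identity in color, then
\be\label{dip}
\langle\Tr YU^\dagger ZU\rangle=\langle\Tr YUZU^\dagger\rangle=d_A\int_{x,y}S(x,y)\,Y(x,y)\cdot Z(x,y)\,,
\ee
where the dot contracts polarization indices. Now collect the two fields in \eq{amp} into one operator,
\be
L=\begin{pmatrix}B\\ BU\end{pmatrix},\qquad
\Sigma=LL^\dagger=\begin{pmatrix}P&BU^\dagger B^\dagger\\ BUB^\dagger&P\end{pmatrix},\qquad
\Sigma_0=\begin{pmatrix}P&0\\0&P\end{pmatrix}.
\ee
We have $\nu-\bar\nu_U=F_\xi(A^\dagger A)$. Orthogonality of $U$ gives
\be
A^\dagger A=L^\dagger L-R-R^\dagger\,,\qquad R=B^\dagger U^\dagger BU\,.
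\ee
By \eq{dip}, the interference term and the off-diagonal blocks satisfy
\be\label{small}
\langle\|R\|_2^2\rangle=d_A\int S\,|P|^2\,,\qquad
\langle\|\Sigma-\Sigma_0\|_2^2\rangle=2d_A\int S\,C^2\,.
\ee

The Hoffman-Wielandt inequality~\cite{BE} states that the decreasingly ordered eigenvalues of two positive compact operators obey $\sum_j(y_j-y'_j)^2\le\|Y-Y'\|_2^2$. Let $m_j$ be the eigenvalues of $A^\dagger A$ and $m^0_j$ those of $\Sigma_0$. As $L^\dagger L$ and $\Sigma$ have the same nonzero spectrum,
\be\label{hw}
\Big[\sum_j(m_j-m_j^0)^2\Big]^{1/2}\le2\|R\|_2+\|\Sigma-\Sigma_0\|_2\,.
\ee
The components $\xi_j$ of $\xi$ along the eigenvectors of $A^\dagger A$ are independent unit Gaussians for each $U$. Their joint law does not depend on $U$, so they are independent of it. The $m_j^0$ are the $\lambda_j$, each repeated $2d_A$ times. Hence $\sum_jm_j^0(\xi_j^2-1)$ splits into two independent copies $X+X'$, and the remainder is ${\cal R}=\sum_j(m_j-m_j^0)(\xi_j^2-1)$. Equations (\ref{small}) and (\ref{hw}), with the Cauchy-Schwarz inequality, give
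\be
\langle{\cal R}^2\rangle\le12\,d_A\int|S|\,\big(|P|^2+C^2\big)=6\,\eta^2\sigma^2\,,
\ee
which proves \eq{res1}.

The physics is the following. The nucleus rotates the charges $\rho\to U\rho$, which leaves their Gaussian distribution unchanged. Because $U$ varies over distances $1/Q_s$, the long-wavelength part of $U\rho$ is built from short-wavelength modes of $\rho$. These are independent of the modes that control the fluctuations of the incoming cloud. The projectile thus releases its original cloud and radiates a second one from statistically fresh charges.

This also shows what changes for a color neutral projectile. Let $\rho=\mu(1-\pi_0)\xi$, where $\pi_0$ projects on the spatial mode $\mu$. Then $L$ is replaced by $L(1-\pi_0)$, and $\langle\|BU\pi_0\|_2^2\rangle=(d_A/n_p)\int S\,C\,\mu(x)\mu(y)$ vanishes in the black disk limit. The limit of $\Sigma$ therefore has diagonal blocks $B(1-\pi_0)B^\dagger$ and $P$. Neutrality modifies $X$ but leaves $X'$ unchanged.

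\subsection{Momentum dependent yields}
\label{sec:w}

Multiple scattering broadens the incoming gluons, so they are counted with the operator $\bar w=\langle U^\dagger wU\rangle$. For a homogeneous target this is the function
\be
\bar w(p)=\int\frac{d^2p'}{(2\pi)^2}\,\tilde S(p'-p)\,w(p')\,.
\ee
Our second result is that, {\em with one choice of $X$ and $X'$ for all weights, independent of $U$,}
\be\label{res2}
\begin{split}
\nu[w]&=\bar\nu_U[w]+X[\bar w]+X'[w]+{\cal R}[w]\,,\\
\langle{\cal R}[w]^2\rangle^{1/2}&\le8\sqrt\eta\;\sigma\sup|w|+\sqrt2\,\Delta[w]\,,
\end{split}
\ee
where
\be
\Delta[w]^2=\big\langle\|P^{1/2}(U^\dagger wU-\bar w)P^{1/2}\|_2^2\big\rangle\,.
\ee

For the proof, write
\be
A^\dagger wA=L^\dagger DL\,,\qquad
D=\begin{pmatrix}U^\dagger wU&-U^\dagger w\\-wU&w\end{pmatrix}.
\ee
The operator norm of $D$ is at most $2\sup|w|$. Let $L=\Sigma^{1/2}\Theta$ be the polar decomposition, and set $\zeta=\Theta\xi+(1-\Theta\Theta^\dagger)\zeta_0$ with $\zeta_0$ an auxiliary white noise. For each $U$, $\zeta=(\zeta_1,\zeta_2)$ is a unit white noise, so it is independent of $U$. Moreover,
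\be
\nu[w]-\bar\nu_U[w]=F_\zeta(\Sigma^{1/2}D\Sigma^{1/2})\,.
\ee
We realize the two copies as $X[w]=F_{\zeta_1}(P^{1/2}wP^{1/2})$ and $X'[w]=F_{\zeta_2}(P^{1/2}wP^{1/2})$. Three replacements then lead to \eq{res2}.

First we replace $\Sigma$ by $\Sigma_0$, following an argument of Powers and St{\o}rmer~\cite{PS}. With $Z_\pm=\Sigma^{1/2}\pm\Sigma_0^{1/2}$ one has $\Sigma-\Sigma_0=\frac12(Z_+Z_-+Z_-Z_+)$ and $Z_+\ge\pm Z_-$. In a basis where $Z_-$ is diagonal with entries $z_j$, the diagonal elements of $\Sigma-\Sigma_0$ have modulus at least $z_j^2$. Hence $\|Z_-\|_4^2\le\|\Sigma-\Sigma_0\|_2$. H\"older's inequality, with $\|\Sigma\|_2\le2\|C\|_2$ and $\|\Sigma_0\|_2=\sqrt2\|C\|_2$, gives
\be
\|\Sigma^{1/2}D\Sigma^{1/2}-\Sigma_0^{1/2}D\Sigma_0^{1/2}\|_2
\le2\big(2^{1/2}+2^{1/4}\big)\sup|w|\;\|C\|_2^{1/2}\,\|\Sigma-\Sigma_0\|_2^{1/2}\,.
\ee
By \eq{small} the root mean square of this is below $6.2\sqrt\eta\,\|C\|_2\sup|w|$.

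Next we drop the two off-diagonal blocks of $\Sigma_0^{1/2}D\Sigma_0^{1/2}$. By \eq{dip} and the Cauchy-Schwarz inequality, each has mean square norm
\be
d_A\int S\;P\cdot(wPw)\le\eta\,\|C\|_2^2\,\sup|w|^2\,.
\ee
Finally, replacing $U^\dagger wU$ by $\bar w$ costs $\Delta[w]$. Adding the three errors, and using $\sigma=\sqrt2\|C\|_2$, we obtain \eq{res2}.

For cuts at fixed momentum, $\Delta$ is again controlled by the dipole. Let $w=w_\infty+f$, with $w_\infty$ constant and $f$ bounded and integrable. The constant drops out of $\Delta$. The operator $Y=P^{1/2}U^\dagger fUP^{1/2}$ has operator norm at most $\lambda_1\sup|f|$, and $\|Y\|_1\le\Tr PU^\dagger|f|U$. Therefore
\be\label{soft}
\Delta[w]^2\le\langle\|Y\|_2^2\rangle\le c\,\sup|f|\int d^2p\,|f(p)|\int_{x,y}|S|\,|P|\,.
\ee
The kernel $P$ is integrable, so the right-hand side vanishes in the black disk limit. It also bounds $\|\langle Y\rangle\|_2^2$, so $X[\bar w]\to w_\infty X$. For any black target, then,
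\be\label{cut}
\nu[w]-\bar\nu_U[w]\;\longrightarrow\;w_\infty X+X'[w]\,.
\ee
For a cut $w=\theta(|p|-p_{\rm min})$, \eq{b2} bounds the variance of $X'[w]$ by $c/p_{\rm min}^2$. When $p_{\rm min}\gg m$ only $X$ survives, which is the finite-size form of the Bose enhancement result of Ref.~\cite{KS}. As the cut is removed the second copy sets in, and {\em every cumulant beyond the first doubles}.

\subsection{The McLerran-Venugopalan nucleus}
\label{sec:mv}

Two quantities still depend on four Wilson lines: the fluctuation of $\bar\nu_U$, and $\Delta[w]$ for weights that vary on the scale $Q_s$. We now show that both vanish for a thick MV nucleus.

Here $U(x)$ is the ordered exponential of $i\alpha_t^a(x)J^a$ over an interval of length $\chi\propto T_A$, with $J^a$ the adjoint generators and
\be
\langle\alpha^a_t(x)\,\alpha^b_{t'}(y)\rangle=\frac{\delta^{ab}}{N_c}\,\delta(t-t')\,V(x-y)\,,\qquad V=G_0*G_0\,,
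\ee
where $G_0$ is the kernel of $(1-\nabla^2)^{-1}$. The dipole is
\be
S(r)=e^{-\chi\Gamma(r)}\,,\qquad \Gamma(r)=V(0)-V(r)=\frac{1-|r|K_1(|r|)}{4\pi}\,,
\ee
so that $\Gamma\simeq r^2\ln(1/|r|)/8\pi$ at small $r$. We define $Q_s$ by $\chi\Gamma(2/Q_s)=1$. At large $\chi$ one has $Q_s^2\simeq\chi\ln\chi/4\pi$ and $S(u/Q_s)\to e^{-u^2/4}$, and \eq{b1} gives $\eta^2\le c\ln^2\!\chi/\chi$.

We consider weights $w(p)=\int\omega(d^2r)\,e^{ip\cdot r}$ for which $\|w\|_*=\int|\omega|$ is finite. This class contains the constants and all smooth, rapidly decreasing functions. The norm does not change when $p$ is rescaled, so soft and semi-hard gluons are treated together. Our third result is that, {\em for large $\chi$,}
\be\label{res3a}
\Big\langle\big(\nu[w]-\bar n[w]-X[\bar w]-X'[w]\big)^2\Big\rangle^{1/2}\le c\,\|w\|_*\,\chi^{-1/4}\ln^2\!\chi\,,
\ee
with $\bar n[w]=\langle\nu[w]\rangle$. In terms of ${\det}_2(1-Y)=\prod_j(1-y_j)e^{y_j}$, it implies
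\be\label{res3}
\big\langle e^{i\nu[w]}\big\rangle=
\frac{e^{i\bar n[w]}}{{\det}_2(1-2iB^\dagger\bar wB)^{1/2}\;{\det}_2(1-2iB^\dagger wB)^{1/2}}
+{\cal O}\big(\|w\|_*\,\chi^{-1/4}\ln^2\!\chi\big)\,.
\ee

The proof rests on a bound for the matrix $O_r(x)=U^\dagger(x)U(x+r)$, whose mean is $S(r)$ times the identity. With $\delta O_r=O_r-S(r)$ and $b_*=\min(1,|b|,|b+r|,|b-r|)$, we claim that for all $r$, $b$ and color indices
\be\label{clus}
\big|\langle\delta O_r(x)_{a_1a_2}\;\delta O_r(x+b)_{a_3a_4}\rangle\big|\le\frac{c\,\ln^2\!\chi}{\sqrt\chi\;b_*}\,.
\ee
Label the points $x$, $x+r$, $x+b$, $x+b+r$ as $x_1,\dots,x_4$. The average of the tensor product of their Wilson lines is $e^{-\chi H}$~\cite{KW}, where
\be\label{H}
H=\frac1{2N_c}\sum_{i,j}V(x_i-x_j)\,J_i\!\cdot\!J_j
=\frac1{2N_c}\int d^2y\sum_a\Big(\sum_iG_0(y-x_i)J_i^a\Big)^2\,.
\ee
Let $e$ be the unit vector in which the pairs $(12)$ and $(34)$ are singlets, and $h=\langle e|H|e\rangle=2\Gamma(r)$. The left-hand side of \eq{clus} is the modulus of a component of $d_A(e^{-\chi H}-e^{-\chi h})e$. It suffices to bound the norm of this vector.

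We first show that separated charges cost a finite amount of $H$. The argument is analogous to local nondeterminism of Gaussian fields~\cite{Pitt}. Any smooth, compactly supported $\psi$ can be written as $G_0*(1-\nabla^2)\psi$. Applying the Cauchy-Schwarz inequality in \eq{H} gives the matrix inequality
\be
\sum_a\Big(\sum_i\psi(x_i)J_i^a\Big)^2\le2N_c\,H\int d^2y\,\big[(1-\nabla^2)\psi\big]^2\,.
\ee
Suppose that a group of one or two points lies at distance at least $\delta\le1$ from the others. Take bumps $\psi_i$ of radius $\delta$ and central value one around the points of the group, and set $\psi=1-\prod_i(1-\psi_i)$. This equals one on the group and zero on the other points, and the integral is at most $c/\delta^2$. The Casimir of any non-singlet state of the group is at least $N_c$. Thus
\be\label{gap}
H\ge c\,\delta^2\,\Pi\,,
\ee
where $\Pi$ projects on the non-singlet states of the group. For a single point $\Pi=1$.

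Now choose $\delta^2=c_0\ln\chi/\chi$ with $c_0$ a large constant. There are three cases.
\begin{itemize}
\item If $b_*\le\delta$, \eq{clus} is trivial, because its left-hand side is bounded.
\item If $b_*>\delta$ and $|r|\ge\delta$, the point $x_1$ is isolated. By \eq{gap}, both $e^{-\chi H}$ and $e^{-\chi h}$ are at most $\chi^{-1/2}$.
\item If $b_*>\delta$ and $|r|<\delta$, we use
\be
He=he+v\,,\qquad v=\frac{V_{13}-V_{14}-V_{23}+V_{24}}{N_c}\;J_1\!\cdot\!J_3\,e\,,
\ee
where $V_{ij}=V(x_i-x_j)$. Since $V$ is a covariance, the numerator is at most $2\Gamma(r)$ in modulus. So $\|v\|\le c\,\Gamma(\delta)\le c\ln^2\!\chi/\chi$. In $v$ the pair $(12)$ is in the adjoint representation. Equation (\ref{gap}) for this pair, with distance $b_*$, then gives $|\langle v|u\rangle|^2\le c\,\|v\|^2\langle u|H|u\rangle/b_*^2$ for every $u$. This means $\langle v|H^{-1}|v\rangle\le c\,\|v\|^2/b_*^2$. From the identity $(e^{-\chi H}-e^{-\chi h})e=-\int_0^\chi ds\,e^{-(\chi-s)h}e^{-sH}v$ we conclude that
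\be
\|(e^{-\chi H}-e^{-\chi h})e\|^2\le\chi\int_0^\infty ds\,\|e^{-sH}v\|^2
=\frac\chi2\,\langle v|H^{-1}|v\rangle\le\frac{c\,\ln^4\!\chi}{\chi\,b_*^2}\,.
\ee
\end{itemize}
This proves \eq{clus}.

Put $\epsilon=\chi^{-1/4}\ln\chi$, and let $\tau_r$ denote translation by $r$. Then $U^\dagger wU-\bar w=\int\omega(d^2r)\,\delta O_r\,\tau_r$. Equations (\ref{b1}) and (\ref{clus}) give
\be
\big\langle\|P^{1/2}\,\delta O_r\,\tau_r\,P^{1/2}\|_2^2\big\rangle\le c\,\epsilon^2\int d^2b\,\frac{\phi(b)^2}{b_*}\le c\,\epsilon^2\,,
\ee
uniformly in $r$. By the triangle inequality, $\Delta[w]\le c\,\epsilon\,\|w\|_*$.

It remains to treat $\bar\nu_U[w]=\int\omega(d^2r)\,\Tr A^\dagger\tau_rA$. From \eq{amp},
\be\label{tr}
\Tr A^\dagger\tau_rA=\int d^2y\;W(y)\!\cdot\!W(y+r)\,\big[I(0,y)+I(0,y+r)-I(y,r)\big]\,,
\ee
where $I(y,r)=\int d^2x\,\mu^2(x)\,[d_A-\trc O_r(x+y)]$. By \eq{clus}, the variance of $I(y,r)$ is at most $c\,\epsilon^2$. It is also at most $c\,\chi|r|$, because $0\le I\le2d_An_p$ and $\langle I\rangle\le c\,\chi\Gamma(r)$. We take the geometric mean of these two bounds with weights $1-\theta$ and $\theta=1/\ln\chi$. The standard deviation of $I(y,r)$ is then at most $c\,\epsilon\,|r|^{\theta/2}$, and that of \eq{tr} is at most
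\be
c\,\epsilon\int d^2y\,|W(y)|\,|W(y+r)|\,\big(|y|^{\theta/2}+|y+r|^{\theta/2}+|r|^{\theta/2}\big)\le\frac{c\,\epsilon}{\theta}\,.
\ee
In the last step, the first two terms are largest at $r=0$ once the factors are replaced by decreasing majorants, and the third is $\phi(r)|r|^{\theta/2}$. Inserting these estimates in \eq{res2} proves \eq{res3a}.

Higher moments converge as well. Since $I$ is bounded, the same steps bound the $L^s$ norm of $\bar\nu_U-\bar n$ by $c_s\,\epsilon^{2/s}\ln\chi$ for every $s\ge2$. At fixed $U$ the remainder in \eq{res1} is of the form (\ref{wick}), with a variance that is bounded and tends to zero on average. All its moments therefore vanish as $\chi\to\infty$.

\section{Bulk features of multiparticle production}

\subsection{Multiplicity distributions and KNO scaling}

For the MV nucleus the multiplicity is now fully specified as $Q_s\to\infty$:
\be\label{law}
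\nu-\bar n\;\longrightarrow\;X+X'=\sum_j2\lambda_j\,(\gamma_j-d_A)\,,
\ee
where the $\gamma_j$ are independent gamma variables of shape $d_A$ and unit scale. A Poisson distribution with gamma distributed mean is an NBD. Each eigenmode of the projectile therefore contributes the centered factorial cumulants of an NBD with $k=N_c^2-1$ exactly, and
\be\label{fq}
f_q\;\longrightarrow\;2^q\,(q-1)!\;d_A\sum_j\lambda_j^q\,,\qquad q\ge2\,.
\ee
Laws of this kind, for the integrated square of a two-dimensional free field, are familiar from critical systems~\cite{BHP}.

The mean follows from \eq{mean}. We split the integral at $1/Q_s\ll r_1\ll1$ and use $\int_{r_1}^\infty dr\,rK_1^2(r)\simeq\ln(2/r_1)-\gamma_E-\frac12$ together with $S(u/Q_s)\to e^{-u^2/4}$. This gives
\be\label{nbar}
\bar n=\frac{d_A\,n_p}{2\pi}\,\big[\ell+o(1)\big]\,,\qquad \ell=\ln\frac{Q_s^2}{m^2}-\gamma_E-1\,.
\ee
The target thus enters only through the mean. This is the precise sense in which the dilute partner controls the fluctuations. The effective NBD parameter does depend on the target:
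\be
k_{\rm eff}\equiv\frac{\bar n^2}{f_2}\simeq\frac{d_A\,n_p^2\,\ell^2}{16\pi^2\sum_j\lambda_j^2}\,.
\ee
For a uniform projectile of area $S_\perp\gg1/m^2$ one has $\sum_j\lambda_j^2\simeq\mu^4S_\perp/(12\pi m^2)$, and so $k_{\rm eff}\simeq3d_Am^2S_\perp\ell^2/4\pi$. No choice of $k$ restores \eq{nbd}, since every NBD has $f_1f_3/f_2^2=2$, whereas here
\be
\frac{f_1f_3}{f_2^2}\simeq\frac{\ell}{2\pi}\;\frac{n_p\sum_j\lambda_j^3}{\big(\sum_j\lambda_j^2\big)^2}\;\longrightarrow\;\infty\,.
\ee

For a projectile of radius $R_p\ll1/m$ the law simplifies. In that case $G(r)=\ln(1/m|r|)/2\pi+{\cal O}(1)$, and the single mode $\lambda_1\simeq n_p\ln(1/mR_p)/2\pi$ dominates. Equation (\ref{law}) then reduces to one shifted gamma distribution, of shape 8 for $N_c=3$.

In the classical regime $n_p\gg\ell$ the Poisson noise is negligible and $z=\nu/\bar n$. The KNO function then contracts to $\delta(z-1)$ as $Q_s$ grows. The variable that does scale is
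\be
\ell\,(z-1)\;\longrightarrow\;\frac{2\pi}{d_A\,n_p}\,(X+X')\,.
\ee
Its law depends on the shape of the projectile, but on neither its overall density nor the target. Scaling in a shifted variable was proposed long ago on empirical grounds~\cite{CR}; here it is derived, together with the scaling function.

Geometric fluctuations are included by conditioning on them. Suppose that the thickness of the nucleus is uniform across the projectile, and that $T_A/\bar T_A$ has a fixed distribution. By \eq{nbar} this adds the independent term $(d_An_p/2\pi)\ln(T_A/\bar T_A)$ to \eq{law}. If instead the profile $\mu^2$ fluctuates, then $z\to n_p/\langle n_p\rangle$. KNO scaling returns in that case, but the scaling function is the distribution of the number of sources, in line with the picture of Ref.~\cite{LMM}.

\subsection{Multiplicities and transverse energy}

We finally consider $E_T=\nu[\,|p|\,]$ for the MV nucleus. With the same $X$ as in \eq{res3a}, we find
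\be\label{et}
\Big(\nu-\bar n\,,\;\frac{E_T-\langle E_T\rangle}{Q_s}\Big)\;\longrightarrow\;\Big(X+X'\,,\;\frac{\sqrt\pi}{2}\,X\Big)\,,
\ee
in the sense that the mean absolute difference tends to zero.

The weight is unbounded, so we write $|p|=\int d^2r\,(1-\cos p\cdot r)/(2\pi|r|^3)$ and split the integral at $r_0=\chi^{-5/8}$. The part $|r|<r_0$ contributes a non-negative amount to $E_T$. Its mean is controlled by
\be\label{uv}
\bar n[1-\cos p\cdot r]=\tfrac12\big\langle\|(\tau_r-1)A\|_2^2\big\rangle\le c\,\chi\,r^2\ln^2|r|\,,\qquad |r|<\tfrac12\,.
\ee
To see this, let $y$ be the separation between gluon and source, and use $1-S\le\chi\Gamma$. The region $|y|<2|r|$ gives at most $c\int_{|y|<3|r|}|W|^2\chi\Gamma(y)$. Outside it, the change of $U$ under the translation gives $c\,\chi\Gamma(r)\ln(1/|r|)$, and the change of $W$ gives $c\,r^2\int_{|y|>2|r|}\chi\Gamma(y)/|y|^4$. Each is bounded as in \eq{uv}. Hence the region $|r|<r_0$ contributes at most $c\,\chi^{-1/8}\ln^2\!\chi$ to $\langle E_T\rangle/Q_s$.

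The part $|r|>r_0$, divided by $Q_s$, is a weight $w$ with $\|w\|_*=2/(r_0Q_s)\le c\,\chi^{1/8}$. The error in \eq{res3a} thus tends to zero. Furthermore,
\be
0\le\bar w(p)-\bar w(0)\le w(p)\le\frac{\min(|p|,2/r_0)}{Q_s}\,.
\ee
By \eq{b2}, both $X'[w]$ and $X[\bar w]-\bar w(0)X$ have variance ${\cal O}(\ln\chi/Q_s^2)$. Since $\bar w(0)\to\int_0^\infty du\,(1-e^{-u^2/4})/u^2=\sqrt\pi/2$, \eq{et} follows.

The limiting pair in \eq{et} has correlation coefficient $1/\sqrt2$, for any fixed profile $\mu$ and any $N_c$. The transverse energy measures the incoming cloud event by event, while the multiplicity owes half of its variance to final state radiation. By \eq{cut}, the yield in any fixed soft momentum region, and its even azimuthal harmonics, involve only $X'$. They become independent of $E_T$.

\section{Conclusions}

We have obtained the counting statistics of gluons produced by a dilute Gaussian projectile on a saturated nucleus. For any target, the fluctuations of the multiplicity at fixed target field approach those of two independent copies of the projectile's gluon cloud, with an error bounded by the dipole amplitude. For an MV nucleus we have also carried out the target average and included the momentum dependence. The outcome replaces the single negative binomial by the cumulants (\ref{fq}). It establishes the Bose enhancement determinant of Ref.~\cite{KS} without the Wick ansatz, and supplies the second determinant needed for soft gluons.

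These statements are asymptotic in $Q_s/m$, and we have not assessed the size of the corrections at LHC energies. The far tail at fixed $Q_s$ and the ridge at $p\sim Q_s$ lie beyond this accuracy. For an evolved nucleus the distribution of $\bar\nu_U$ remains an input, although its mean is fixed by the dipole. We have not treated hadronization, final state interactions, or a projectile that is itself saturated, for which $k$ is expected to grow with the projectile's saturation scale~\cite{GLM}. Extending the two-copy structure to that case is the natural next step towards the initial state of heavy ion collisions.

\end{document}
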